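\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Implosion from small supercritical data for the three-dimensional compressible Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The viscous compressible Oldroyd-B model, with or without damping, is globally well-posed for small data in the critical $L^2$ Besov spaces. We show that the critical regularity is optimal in $\R^3$. For the monatomic pressure law and every $s<3/2$, there are smooth compactly supported perturbations of the rest state, with zero stress and arbitrarily small norm in $H^s\times H^{s-1}$, whose density becomes infinite in an arbitrarily short time. There is no external force and no vacuum. More generally, every smooth rapidly decaying state can be made to implode at any prescribed point by such a perturbation. The results remain valid for the barotropic Navier--Stokes equations, where they show that the regularity indices in the global existence theorems of Danchin and of Huang, Li and Xin cannot be lowered. The proof joins a hypersonic uniform contraction to a self-similar implosion by means of the projective symmetry of the Euler equations.
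\end{abstract}

\section{Introduction and the main results}

Polymer solutions remember their past deformation, so that their stress is not a function of the present velocity gradient. The standard description of this effect goes back to Oldroyd \cite{Ol}. For a compressible fluid it reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mathcal Au+\nabla P=\mu_1\dv\tau,\\
&\partial_t\tau+u\cdot\nabla\tau+g(\tau,\nabla u)+\beta\tau=\mu_2D(u),\qquad x\in\R^n,\quad t>0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the symmetric elastic stress $\tau$. The pressure is $P=P(\rho)$, the viscous operator is $\mathcal A=\nu(\Delta+\nabla\dv)$, and
\[
g(\tau,\nabla u)\df\tau\Omega(u)-\Omega(u)\tau-b\big(D(u)\tau+\tau D(u)\big),
\]
where $D(u)$ and $\Omega(u)$ are the symmetric and skew-symmetric parts of $\nabla u=(\partial_ju_i)$. We allow all parameters $\nu>0$, $\mu_1,\mu_2,\beta\ge0$ and $b\in[-1,1]$.

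For incompressible fluids, strong solutions were studied by Guillop\'e and Saut \cite{GS} and by Chemin and Masmoudi \cite{CM}, and weak solutions for $b=0$ by Lions and Masmoudi \cite{LM}. Zhu \cite{Zhu} obtained small global solutions without damping. The compressible theory in critical spaces follows Danchin's work \cite{Da} on the Navier--Stokes equations; see Zi \cite{Zi} for $\beta>0$, and Qian and Zhang \cite{QZ} and Hu and Wang \cite{HW} for the related viscoelastic system. Zhai and Chen \cite{ZC} removed the damping. For $n=3$, $\beta=0$ and any smooth pressure with $P'(1)=1$, their theorem gives a global solution provided
\begin{equation}\label{small}
\|(\rho_0-1,\tau_0)^\ell\|_{\dot B^{1/2}_{2,1}}+\|u_0\|_{\dot B^{1/2}_{2,1}}+\|(\rho_0-1,\tau_0)^h\|_{\dot B^{3/2}_{2,1}}\le c_0 .
\end{equation}
The superscripts denote the low and the high frequency parts.

Two questions are left by these results. Can a smooth solution of \eqref{sys} with physically admissible stress break down at all? If so, is the critical regularity in \eqref{small} the true threshold for global existence, or only the threshold of the method?

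For Newtonian fluids, the first question was answered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, who constructed smooth imploding solutions. Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} allowed a positive density at infinity, Cao-Labora, G\'omez-Serrano, Shi and Staffilani \cite{CGSS} removed the radial symmetry, and Shao, Wang, Wei and Zhang \cite{SWWZ} treated the monatomic gas. Degenerate viscosities and heat conduction are considered in \cite{CLZ} and \cite{GH}. The barotropic solutions with constant viscosity start close to the self-similar regime, with Mach number of order one and large Reynolds number. For $P\sim\rho^\gamma$ and a core of radius $d$, this requires $\rho^{(\gamma+1)/2}d\gg1$. Such data have a large core or a large density, and by scaling they can be expected to be small in $H^s$ only for $s<\frac32-\frac2{\gamma+1}$. Concerning the second question, norm inflation is known in some spaces outside the well-posedness range, see for instance \cite{CMZ}, but it does not produce a singularity. We know of no published answer to either question for \eqref{sys} with $\mu_1>0$.

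In this paper we answer both questions for
\begin{equation}\label{law}
n=3,\qquad P(\rho)=\tfrac35\rho^{5/3}.
\end{equation}
We call $(\rho,u,\tau)$ a \emph{regular state} if $\rho>0$ and $(\rho-1,u,\tau)$ belongs to the Schwartz class $\mathcal S(\R^3)$. Our first theorem is the following.

\begin{theorem}\label{th1}
Assume \eqref{law}. Let $(\rho^*,u^*,\tau^*)$ be a regular state, and let $x_0\in\R^3$, $s<\frac32$ and $\varepsilon>0$. Then there is a regular state $(\rho_0,u_0,\tau^*)$ with the following properties.
\begin{enumerate}
\item[(i)] $(\rho_0,u_0)=(\rho^*,u^*)$ outside the ball $B(x_0,\varepsilon)$, and
\[
\|\rho_0-\rho^*\|_{H^s}+\|u_0-u^*\|_{H^{s-1}}<\varepsilon .
\]
\item[(ii)] $\min(C_*^{-1},\inf\rho^*)\le\rho_0\le\max(C_*,\sup\rho^*)$, where $C_*$ is an absolute constant.
\item[(iii)] The smooth solution of \eqref{sys} with data $(\rho_0,u_0,\tau^*)$ has lifespan $T_*<\varepsilon$, and
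\[
\lim_{t\to T_*}\rho(t,x_0)=+\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Take $(\rho^*,u^*,\tau^*)=(1,0,0)$. Then the theorem of \cite{ZC} becomes false, even for $C_c^\infty$ perturbations and $\tau_0=0$, if the high frequency indices $\frac32$ and $\frac12$ in \eqref{small} are lowered by any positive amount. For general states, Theorem \ref{th1} says that imploding data are dense among regular states in every supercritical Sobolev norm.
\end{remark}

\begin{remark}\label{general}
The proof is written for $\mathcal A=\nu\Delta+\nu'\nabla\dv$ with $\nu>0$, $\nu'\ge0$, and for any stress law
\begin{equation}\label{gen}
\partial_t\tau+u\cdot\nabla\tau+\beta\tau=Q(\tau,\nabla u)+Q_0(\nabla u),\qquad Q(\tau,I)=\mathfrak b\,\tau,\quad \mathfrak b\ge-2,
\end{equation}
with $Q$ bilinear and $Q_0$ linear. In \eqref{sys} we have $\mathfrak b=2b$. The compressible viscoelastic system without the ``div--curl'' structure assumption is also covered: there $\tau=\rho FF^T-I$ and $\mathfrak b=-1$.
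\end{remark}

\begin{remark}
For $\mu_1=0$ we obtain the optimality of the regularity index in \cite{Da}. Moreover, Huang, Li and Xin \cite{HLX} proved global regularity for the barotropic Navier--Stokes equations when the initial energy is small in terms of upper bounds for $\rho_0$ and $\|u_0\|_{\dot H^{s'}}$, where $\frac12<s'\le1$. Theorem \ref{th1} shows that this fails for every $0\le s'<\frac12$.
\end{remark}

It is natural to ask how these solutions behave near the singular time. Let $r\in(\frac54,3-\sqrt3)$ and let $(U,S)$ be the self-similar Euler profile of \cite{SWWZ}, recalled in Proposition \ref{profile}. Our second theorem describes the singularity.

\begin{theorem}\label{th2}
The solution in Theorem \ref{th1} can be chosen with the following properties, for some constants $C,d_*>0$ depending on the solution.
\begin{enumerate}
\item[(i)] On $[0,T_*)\times\R^3$ we have $|\tau|\le C\rho^{5/6}$ and
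\[
C^{-1}\le\frac{\rho(t,x)}{1+\big(|x-x_0|+(T_*-t)^{1/r}\big)^{-3(r-1)}}\le C .
\]
\item[(ii)] Uniformly for $|z|\le1$,
\[
\lim_{t\to T_*}\frac r{d_*}(T_*-t)^{1-\frac1r}\,(u,\rho^{1/3})\big(t,x_0+d_*(T_*-t)^{\frac1r}z\big)=(U,S)(z).
\]
\item[(iii)] Let $\mu_2>0$. If the conformation tensor $\mu_2I+2b\tau$ is positive definite at $t=0$, it is so for all $t<T_*$. If in addition $b\le0$, then $|\tau(t,x_0)|\to\infty$ as $t\to T_*$.
\end{enumerate}
\end{theorem}

The singularity is driven by inertia and pressure, so it says nothing about the incompressible model. We do not treat the endpoint $s=\frac32$, the dimension two, or other adiabatic exponents.

Section \ref{S2} explains the mechanism. Section \ref{S3} collects the results that we quote and two facts on the Euler equations. Theorem \ref{th1} is proved in the four subsections of Section \ref{S4}, and Theorem \ref{th2} in Section \ref{S5}.

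\section{Idea of the proofs of the main theorems}\label{S2}

A velocity of size $h/T$ on a ball of radius $h$ has $\dot H^{s-1}$ norm of order $h^{7/2-s}/T$. If $T$ is slightly smaller than $h^2$, this norm is small for $s<\frac32$, while the Reynolds number $h^2/T$ is large. However, the Mach number is then about $1/h$, so the flow is very far from the known implosions. To reach them, the ball has to shrink by a factor of about $h$. A relative error in the initial velocity is amplified by the inverse of this factor, and the Reynolds number is much too small to compensate for that. Three observations overcome this difficulty.

First, the uniform contraction $u=-x/(T-t)$ produces no viscous force. For the pressure \eqref{law}, the Euler equations have a projective symmetry which superposes this contraction exactly on any given solution. The symmetry is classical. Serre \cite{Se} used it to construct global expanding flows; see also \cite{DM} and, for a related use of pressureless flows, \cite{Gr}. We apply it to an imploding solution. Viscosity then acts only on the small part of the velocity which is not linear in $x$.

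Second, the contraction must be cut off, and the cut-off does produce a viscous force. We let the particle starting at $\xi$ move with the constant velocity $-(1-\chi(\xi))\xi/T$, where $\chi$ grows like a high power of $|\xi|$. Then the force on each particle is small compared with the accuracy needed for that particle. In the estimates this appears as a decomposition
\[
\nabla u=HI+O(\omega).
\]
The rate $H$ is very large, but it is isotropic, and it cancels from a suitably weighted energy. The rate $\omega$ is integrable along particle paths outside the imploding core, and it is absorbed by a bounded weight in the spirit of Alinhac \cite{Al}.

Third, a strong compression is nearly isotropic, so that the elastic stress grows more slowly than $\rho^{5/6}$. This quantity has a small time integral. Hence viscosity absorbs the loss of one derivative in the stress equation. No energy identity or symmetrizer for the full system \eqref{sys} is needed.

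Inside the core we follow the strategy of \cite{MRRS,BCG,CGSS}. High derivatives are damped by the repulsivity of the profile, and finitely many unstable modes are removed by a topological argument. The stability theorems of these papers do not cover our data, so we give this part in full.

\section{Preliminaries}\label{S3}

\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The symbol $O(A)$ denotes a quantity bounded by $CA$. The tensor of all derivatives of order $j$ is $\nabla^jf$, and $B_R$ is the ball of radius $R$ centered at the origin. We put $D_t=\partial_t+u\cdot\nabla$ and denote the sound speed by $c=\rho^{1/3}$. The Euler equations are
\begin{equation}\label{euler}
D_t\log\rho+\dv u=0,\qquad D_tu+\tfrac32\nabla c^2=0 .
\end{equation}

\begin{proposition}\label{local}
Every regular state generates a unique maximal solution with $\rho>0$ and $(\rho-1,u,\tau)\in C^1([0,T_{\max});\mathcal S)$. If a sequence of data converges in $\mathcal S$ to this state, then for each $t<T_{\max}$ the solutions eventually exist on $[0,t]$ and converge in $C([0,t];H^m)$ for every $m$. If $T_{\max}<\infty$, then $\|(\log\rho,\tau,\nabla u)\|_{W^{1,\infty}}$ is unbounded on $[0,T_{\max})$.
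\end{proposition}

This is the standard local theory of hyperbolic--parabolic systems \cite{Ka}. Indeed, $(\log\rho,\tau)$ solves transport equations with sources linear in $\nabla u$, and $u$ solves a strongly parabolic system. Moser's inequalities give
\[
\frac d{dt}\|(\log\rho,u,\tau)\|_{H^m}^2+C^{-1}\|\nabla u\|_{H^m}^2\le C\|(\log\rho,u,\tau)\|_{H^m}^2,
\]
where $C$ is controlled by the $W^{1,\infty}$ norm above. The same estimate with polynomial weights propagates the Schwartz class.

The next result is the main theorem of Shao, Wang, Wei and Zhang \cite[Theorem 1.1]{SWWZ}, whose proof has one computer-assisted step. Our $S$ is one third of their $S_E$, and \eqref{rep} combines their radial and angular repulsivity inequalities.

\begin{proposition}[\cite{SWWZ}]\label{profile}
There are $r\in(\frac54,3-\sqrt3)$, $\eta>0$, a smooth radial vector field $U$ and a smooth radial function $S$ on $\R^3$ such that
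\begin{gather}
(r-1)U+(z+U)\cdot\nabla U+3S\nabla S=0,\qquad (r-1)S+(z+U)\cdot\nabla S+\tfrac13S\dv U=0,\label{prof}\\
S\gtrsim(1+|z|)^{1-r},\qquad |\nabla^jU|+|\nabla^jS|\le C_j(1+|z|)^{1-r-j}\quad(j\ge0),\label{dec}\\
I+\nabla U\ge(|\nabla S|+\eta)I .\label{rep}
\end{gather}
\end{proposition}

Evaluating the second equation of \eqref{prof} at $z=0$, and integrating \eqref{rep} along rays, we find
\begin{equation}\label{orig}
\nabla U(0)=-(r-1)I,\qquad (z+U)\cdot z\ge\eta|z|^2 .
\end{equation}
We fix $R\ge1$ such that $|U|+S\le|z|/2$ for $|z|\ge R$. For $\theta>0$, the formula
\begin{equation}\label{ss}
(\tilde u,\tilde c)(\tilde t,y)=\zeta^{1-r}(U,S)(y/\zeta),\qquad \zeta(\tilde t)\df\big(r(\theta-\tilde t)\big)^{1/r},
\end{equation}
defines a solution of \eqref{euler} in the variables $(\tilde t,y)$, because $\zeta'=-\zeta^{1-r}$.

\begin{lemma}\label{trunc}
There are $\theta>0$ with $3R\zeta(0)\le1$ and a smooth solution $(\tilde\rho,\tilde u)$ of \eqref{euler} on $[0,\theta)\times\R^3$ with the following properties. It is given by \eqref{ss} for $|y|\le1$ and equals $(1,0)$ for $|y|\ge2$. In $|y|\ge1$, all its derivatives are bounded and $\tilde\rho$ is bounded below by a positive constant. Finally,
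\begin{equation}\label{out0}
|\tilde u|+\tilde c\le\tfrac12\zeta^{-r}|y|\qquad\text{for }|y|\ge R\zeta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dec}, on $\frac14\le|y|\le2$ the solution \eqref{ss} is bounded with all its derivatives, and $\tilde c$ is bounded below, uniformly in $\zeta\le1$. Take data that equal \eqref{ss} at $\tilde t=0$ on $\frac12\le|y|\le\frac54$ and equal the rest state outside $\frac14\le|y|\le\frac74$, with bounds independent of $\theta$. For small $\theta$ they generate a smooth Euler solution on $[0,\theta]$, again with bounds independent of $\theta$. By finite speed of propagation, it equals \eqref{ss} on $\frac34\le|y|\le1$ and the rest state on $|y|\ge2$. Replace it by \eqref{ss} in $|y|\le1$. Inequality \eqref{out0} holds for $|y|\le1$ by the choice of $R$. It holds for $|y|\ge1$ if $\theta$ is small, since $\zeta^{-r}\ge1/(r\theta)$.
\end{proof}

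The number $\theta$ and this solution are fixed from now on. The projective symmetry takes the following form.

\begin{lemma}\label{lens}
Let $h,T>0$ and $\lambda(t)=1-t/T$. If $(\tilde\rho,\tilde u)$ solves \eqref{euler}, then so does
\begin{equation}\label{proj}
\rho=\lambda^{-3}\tilde\rho(\tilde t,y),\qquad u=-\frac x{T\lambda}+\lambda^{-1}\tilde u(\tilde t,y),\qquad (\tilde t,y)\df\frac{(t,x)}{h\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We have $d\tilde t/dt=1/(h\lambda^2)$. If $y(\tilde t)$ is a particle path of $\tilde u$, then $x=h\lambda y$ is a particle path of $u$. This gives the conservation of mass. Moreover $\ddot x=y''/(h\lambda^3)$ and $\nabla_xc^2=\nabla_y\tilde c^2/(h\lambda^3)$, which gives the momentum equation.
\end{proof}

We also use the following criterion for quasi-compactness.

\begin{lemma}[Hennion \cite{He}]\label{hen}
Let $X$ be a Banach space compactly embedded in a Banach space $X_0$, and let $\mathcal T$ be a bounded operator on $X$. Assume that $\|\mathcal T^jf\|_X\le Ca^j\|f\|_X+C_j\|f\|_{X_0}$ for all $j\ge1$. Then the essential spectral radius of $\mathcal T$ is at most $a$.
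\end{lemma}

\section{The proof of Theorem \ref{th1}}\label{S4}

We first construct an approximate solution and its natural scales. We then prove a weighted energy estimate in the whole space, and study the linearized equations in the core. The last subsection selects the initial data.

We may assume that $x_0=0$ and $1\le s<\frac32$. Fix $0<\delta<\frac27(\frac32-s)$. For small $h>0$, put
\[
T=h^{2+\delta},\qquad h_1=h^{1-\delta/2},\qquad L=h^{1-\delta}.
\]
In this section constants never depend on $h$, $t$ or $x$. We use the variables of Lemma \ref{lens}, for which $\lambda=T/(T+h\tilde t)$. Let $T_*<T$ be the time at which $\tilde t=\theta$, and put
\[
\kappa\df\lambda(T_*)=\frac T{T+\theta h}\approx\frac Th=h^{1+\delta}.
\]
Only times $0\le t<T_*$ are considered.

\subsection{The approximate solution}

Let $\chi_0,\chi_1$ be smooth radial functions, nondecreasing in the radius. We require that $\chi_0(\xi)=|\xi|^{2K}$ in $B_{1/2}$, for a fixed integer $K\ge2/\delta$, and that $\chi_0=1$ outside $B_1$. We require that $\chi_1=0$ in $B_1$ and $\chi_1=1$ outside $B_2$. Define
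\[
\chi(\xi)=\chi_0(\xi/L)\chi_1(\xi/h_1),\qquad \Gamma=\kappa+\chi,\qquad \Lambda=1-\frac tT(1-\chi),\qquad H=-\frac{1-\chi}{T\Lambda}\le0 .
\]
Since $\chi_0(\xi/L)\lesssim h^2\lesssim\kappa$ for $|\xi|\le2h_1$, and $\Lambda=\lambda+(1-\lambda)\chi$, we have
\begin{equation}\label{chi}
|\nabla^j\chi|\lesssim\Gamma|\xi|^{-j},\qquad \max(\lambda,\Gamma/2)\le\Lambda\le1,\qquad \nabla_\xi H=\frac{\nabla\chi}{T\Lambda^2}.
\end{equation}
We relate $x$ and $\xi$ by $x=\Lambda(t,\xi)\xi$. By \eqref{chi}, the map $\log|\xi|\mapsto\log|x|$ has derivative in $[1,C]$ and bounded higher derivatives. Hence $\xi\mapsto x$ is a diffeomorphism, and bounds for $|\xi|^j\nabla_\xi^j$ and for $|x|^j\nabla_x^j$ are equivalent.

We distinguish the regions
\[
\mathrm I=\{|\xi|\le h_1\},\qquad \mathrm{II}=\{h_1\le|\xi|\le L\},\qquad \mathrm{III}=\{|\xi|\ge L\}.
\]
In I we have $\Lambda=\lambda$ and $y=\xi/h$. In III we have $\Lambda=1$, $H=0$ and $x=\xi$. Define $(\bar\rho,\bar u)$ in I as the image under \eqref{proj} of the solution of Lemma \ref{trunc}, and elsewhere by
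\[
\begin{aligned}
&\bar\rho=\Lambda^{-2}(\Lambda+\xi\cdot\nabla_\xi\Lambda)^{-1},&&\bar u=Hx&&\text{in II},\\
&\bar\rho=1+\chi_1(x/L)(\rho^*-1),&&\bar u=\chi_1(x/L)u^*&&\text{in III}.
\end{aligned}
\]
The formulas for I and II agree on $2h\le|\xi|\le h_1$. Those for II and III agree to infinite order on $|\xi|=L$. So $(\bar\rho,\bar u)$ is smooth. In II it is the pressureless flow with straight particle paths $x=\Lambda(t,\xi)\xi$. With $\bar c=\bar\rho^{1/3}$ and $\bar D_t=\partial_t+\bar u\cdot\nabla$, its errors in \eqref{euler} are
\[
f_0\df\bar D_t\log\bar\rho+\dv\bar u,\qquad f_1\df\bar D_t\bar u+\tfrac32\nabla\bar c^2 .
\]

The radius of the core and the self-similar variables are
\[
d(t)=h\lambda\zeta,\qquad z=\frac xd,\qquad \sigma=\log\frac{\zeta(0)}{\zeta}\in[0,\infty),\qquad\text{so that}\quad \dot\sigma=\frac{\zeta^{-r}}{h\lambda^2}.
\]
Let $[z]$ be a smooth radial nondecreasing function that equals $1$ for $|z|\le2R$ and $|z|$ for $|z|\ge3R$. We define a local length $\ell$, a local rate $\omega$ and a measure $\mu$ by
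\begin{equation}\label{scales}
\ell=d\,[z],\qquad Y=\frac\ell{h\Lambda},\qquad \omega=\frac\Gamma{T\Lambda^2}(1+Y^{-r}),\qquad d\mu=\frac{dx}{\ell^3}.
\end{equation}
In the \emph{core} $\cC=\{|z|\le2R\}\subset\mathrm I$, the functions $\ell$, $\omega$ and $H$ depend only on $t$, and
\begin{equation}\label{core}
\ell=d,\qquad \omega\approx\dot\sigma,\qquad \dot d/d=H-\dot\sigma,\qquad \bar u=Hx+\dot\sigma d\,U(z),\qquad \bar c=\dot\sigma d\,S(z).
\end{equation}
The sizes of the viscous rate, the elastic stress and the errors will be measured by
\[
V=\frac1{\bar\rho\ell^2},\qquad G=\bar\rho^{5/6},\qquad f=\frac{\bar c}\ell\mathbf 1_{\mathrm{II}\cup\mathrm{III}},\qquad J(t)=\Big(\frac1{h^2}+\frac1{h_1\lambda^2}\Big)\zeta^{3r-5}.
\]
We write $A=\cO(A')$ if $|\nabla^jA|\le C_jA'\ell^{-j}$ for all $j\ge0$.

\begin{lemma}\label{geo}
For small $h$ we have
\begin{gather}
\ell=\cO(\ell),\quad \omega=\cO(\omega),\quad \bar\rho=\cO(\bar\rho),\quad \nabla\bar u-HI=\cO(\omega),\quad \nabla^2\bar u=\cO(\omega/\ell),\label{g1}\\
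\bar c\approx\Lambda^{-1}(1+Y^{1-r}),\qquad \bar c\lesssim\frac{\omega\ell}{1+Y},\qquad f_0=\cO(f),\qquad f_1=\cO(\omega\ell f),\label{g2}\\
\bar D_t\log\ell=H+O(\omega),\quad \bar D_t\log\omega=-2H+O(\omega),\quad \bar D_t\log\bar\rho=-3H+O(\omega),\label{g3}\\
1\lesssim G\lesssim\omega,\qquad \|V\|_{L^1(\mu)}+\|V\|_{L^\infty}+\|G\|_{L^\infty}+\|f\|_{L^2(\mu)}\lesssim J.\label{g4}
\end{gather}
Moreover, with $\alpha_0=(4r-5)/2>0$,
\begin{equation}\label{g5}
\int_0^{T_*}e^{\alpha_0\sigma}J\,dt\lesssim h^{\delta/2}.
\end{equation}
\end{lemma}

\begin{proof}
We check \eqref{g1}--\eqref{g3} in each region. In I we have $\Gamma/T\approx1/h$, $Y=\zeta[y/\zeta]\approx\zeta+|y|$, $f_0=0$, $f_1=0$ and
\[
\bar D_t=(h\lambda^2)^{-1}(\partial_{\tilde t}+\tilde u\cdot\nabla_y).
\]
By \eqref{dec} and Lemma \ref{trunc}, $\tilde c\approx1+Y^{1-r}$ and $|\nabla_y^j(\tilde u,\tilde c-1)|\lesssim Y^{1-r-j}$. Also $\partial_{\tilde t}\log Y$ is $O(\zeta^{-r})$ and vanishes for $|z|\ge3R$. Hence $\bar D_t\log Y=O(\omega)$, and the claims follow.

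In II and III we have $\ell=|x|$ and $Y=|\xi|/h\ge h^{-\delta/2}$. In II, \eqref{chi} gives $\nabla H=\cO(\omega/\ell)$, $\bar\rho\approx\Lambda^{-3}$, and the other bounds in \eqref{g1}. There $\bar D_t\xi=0$, $\bar D_t\log\Lambda=H$, $f_0=0$ and $f_1=\frac32\nabla\bar c^2=\cO(\bar c^2/\ell)$. In III we have $\bar\rho\approx1$, $(\bar\rho,\bar u)=\cO(1)$, $(f_0,f_1)=\cO(1/\ell)$ and $\omega\approx1/T\ge1/\ell$. In all three regions
\[
\frac{\bar c}{\omega\ell}\approx\frac\kappa{\Gamma(1+Y)} .
\]
This proves \eqref{g1}--\eqref{g3}.

Next, $Y\ge\zeta$, and each set $\{2^j\le Y\le2^{j+1}\}$ has bounded $\mu$-measure. By \eqref{g2},
\[
V\lesssim h^{-2}\min(Y^{3r-5},Y^{-2}),\qquad G\lesssim\kappa^{-1/2}\Lambda^{-2}\big(1+Y^{-5(r-1)/2}\big),\qquad f\lesssim\lambda^{-2}|\xi|^{-1}\mathbf 1_{|\xi|\ge h_1}.
\]
Since $\kappa^{-1/2}\lesssim1/h_1$ and $\frac52(r-1)<5-3r<r$, we obtain \eqref{g4}.

Finally, $dt=h\lambda^2d\tilde t$, and $\zeta^{3r-5-\alpha_0}$ is integrable in $\tilde t$ because $5-3r+\alpha_0<r$. So the second term of $J$ contributes $O(h/h_1)$ to \eqref{g5}. The first term contributes $O(T/h^2)$ on $\tilde t\le\theta/2$. On $\tilde t\ge\theta/2$ we have $\lambda\le2\kappa$, and it contributes $O(\kappa^2/h)$.
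\end{proof}

The next lemma provides the bounded weights that absorb terms of size $\omega$.

\begin{lemma}\label{escape}
There are smooth functions $\phi,\psi$ with $|\phi|+|\psi|+\ell|\nabla\phi|+\ell|\nabla\psi|\lesssim1$, and a constant $c_1>0$, such that
\[
\bar D_t\phi-\bar c|\nabla\phi|\ge c_1\omega\mathbf 1_{\R^3\setminus\cC},\qquad \bar D_t\psi\ge c_1\omega\min(1,|z|^2).
\]
\end{lemma}

\begin{proof}
For $|z|\ge R$ we have $|\bar u-Hx|+\bar c\le\frac12\dot\sigma|x|$. In I this is \eqref{out0}. Elsewhere the left-hand side is $O(1/\Lambda)$, while $\dot\sigma|x|\ge h_1/(h\Lambda)$. Since $H\ge\dot\lambda/\lambda$ and $\dot d/d=\dot\lambda/\lambda-\dot\sigma$, it follows that
\begin{equation}\label{out}
\bar D_t\log|z|-\bar c\,|\nabla\log|z||\ge\tfrac12\dot\sigma\qquad\text{for }|z|\ge R .
\end{equation}
Let $\phi_1(|z|)$ be smooth, bounded and nondecreasing, with $\phi_1=0$ for $|z|\le R$ and $|z|\phi_1'=|z|^{-r}$ for $|z|\ge2R$. Let $\phi_2=\Gamma t/(T\Lambda)\in[0,2]$. This function depends only on $t$ in I and in III, and $\bar D_t\phi_2=\Gamma/(T\Lambda^2)$ everywhere. In II we have $\bar c|\nabla\phi_2|\lesssim\bar c/\ell\lesssim h^{\delta/2}\Gamma/(T\Lambda^2)$. So $\phi=\phi_1+\phi_2$ satisfies
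\[
\bar D_t\phi-\bar c|\nabla\phi|\ge\tfrac12\dot\sigma|z|^{-r}\mathbf 1_{|z|\ge2R}+\frac\Gamma{2T\Lambda^2}.
\]
In I we have $\dot\sigma|z|^{-r}=|y|^{-r}/(h\lambda^2)$, and elsewhere $Y\ge1$. This proves the first inequality. The second holds for $\psi=\phi+|z|^2/(1+|z|^2)$, by \eqref{out}, \eqref{orig} and the identity $\bar D_tz=\dot\sigma(z+U)$ in $\cC$.
\end{proof}

\subsection{The weighted estimates of $(\rho,u,\tau)$}

Consider a solution given by Proposition \ref{local} with $\tau|_{t=0}=\tau^*$. Put
\[
q=\log(\rho/\bar\rho),\qquad w=u-\bar u,\qquad \mathcal F=\rho^{-1}(\mathcal Au+\mu_1\dv\tau).
\]
Then $c^2=\bar c^2e^{2q/3}$, and
\begin{equation}\label{pert}
\left\{\begin{aligned}
&D_tq+\dv w=-w\cdot\nabla\log\bar\rho-f_0,\\
&D_tw+c^2\nabla q=-w\cdot\nabla\bar u-(c^2-\bar c^2)\nabla\log\bar\rho-f_1+\mathcal F .
\end{aligned}\right.
\end{equation}
We introduce the weights $m=c/(\omega\ell)$ and $\Pi=\omega^{-1}\sqrt{V/G}$, and the normalized derivatives
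\[
q_j=\ell^j\nabla^jq,\qquad w_j=\frac{\ell^{j-1}}\omega\nabla^jw,\qquad \tau_j=\Pi\ell^j\nabla^j\tau,\qquad \mathcal F_j=\frac{\ell^{j-1}}\omega\nabla^j\mathcal F .
\]
For an integer $k\ge10$ and a constant $M\ge1$, let
\begin{gather*}
\mathsf e_{\rm top}=|w_k|^2+m^2|q_k|^2+|\tau_k|^2,\qquad \mathsf e_{\rm low}=\sum_{0\le j<k}\big(|w_j|^2+|q_j|^2\big)+\sum_{1\le j<k}|\tau_j|^2,\\
\mathsf e=\mathsf e_{\rm top}+\mathsf e_{\rm low},\qquad E(t)=\int\mathsf e\,d\mu_M,\qquad d\mu_M=e^{-M\phi}d\mu .
\end{gather*}
At each time $t<T_*$ the weights grow at most polynomially and $q,w,\tau\in\mathcal S$. Thus $E$ is finite, and the integrations by parts below are justified.

By \eqref{g1}, the functions $\ell,\omega,\bar\rho$ are comparable to constants on each ball of radius $\ell(x)/C$ centered at $x$. Sobolev's inequality on these balls gives
\begin{equation}\label{sob}
\sum_{0\le j\le k-3}\big(|w_j|+|q_j|\big)+\sum_{1\le j\le k-3}|\tau_j|\le\epsilon
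\end{equation}
whenever $E\le\epsilon^2/C_{k,M}$. Assume \eqref{sob} with $\epsilon\le1$. Then $\rho\approx\bar\rho$ and $m\lesssim1$. Moreover $\nabla u=HI+O(\omega)$, and \eqref{g3} holds with $D_t$ in place of $\bar D_t$. Lemma \ref{escape} holds with $D_t$ and $c$, up to errors $O(\epsilon\omega)$.

We begin with a pointwise bound for the stress.

\begin{lemma}\label{stress}
If \eqref{sob} holds on $[0,t_1]$ with $\epsilon$ small enough, then $1+|\tau|\lesssim G$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Since $H\le0$, $\mathfrak b\ge-2$ and $\beta\ge0$, equation \eqref{gen} gives
\[
D_t|\tau|\le a|\tau|+C(|H|+\omega),
\]
where $a=2|H|+C\omega$ outside $\cC$. In $\cC$, \eqref{orig} and \eqref{core} show that
\[
\nabla u=\big(H-(r-1)\dot\sigma\big)I+O\big(\dot\sigma(|z|+\epsilon)\big),
\]
so there we may take $a=2|H|+\dot\sigma(2(r-1)+C|z|+C\epsilon)$. Hence
\[
a+\tfrac56\dv u\le-\tfrac12|H|+\begin{cases}\dot\sigma\big(-\tfrac12(r-1)+C|z|+C\epsilon\big)&\text{in }\cC,\\ C\omega&\text{outside }\cC.\end{cases}
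\]
By Lemma \ref{escape} we can choose $N$ large, and then $\epsilon$ small, so that
\[
a+\tfrac56\dv u-ND_t\psi\le-c_2(|H|+\omega)
\]
everywhere, with $c_2>0$. Since $\rho\gtrsim1$, the function $\Theta=|\tau|\rho^{-5/6}e^{-N\psi}$ satisfies $D_t\Theta\le(|H|+\omega)(C-c_2\Theta)$. It is bounded at $t=0$, so it stays bounded along particle paths.
\end{proof}

In the core we use the unknown
\[
Z=(q,W),\qquad W=\frac w{\dot\sigma d},
\]
regarded as a function of $\sigma$ and of $z\in B\df B_{2R}$. By \eqref{core} we have $m\approx1$ in $\cC$, and so $\|Z\|_{H^k(B)}\lesssim E^{1/2}$.

\begin{proposition}\label{energy}
For every sufficiently large $k$ there are $M$ and $E_0\in(0,1)$, independent of $h$, with the following property. If $E\le E_0$ on $[0,t_1]$, then on this interval
\begin{equation}\label{en}
\frac{dE}{dt}\le C\dot\sigma\|Z\|_{L^2(B)}^2+CJ .
\end{equation}
\end{proposition}

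\begin{proof}
The number $E_0$ is chosen last, so that \eqref{sob} holds with $\epsilon$ as small as we need. In Steps 1 and 2 the constants do not depend on $M$, and $C_0$ does not depend on $k$ either.

\smallskip
\emph{Step 1: the cancellation of $H$.}
Let $\mathcal K_j$ be the operator that applies the matrix $(D_t\log\ell)I-(\nabla u)^T$ to each of the $j$ derivative indices of a tensor and adds the results. It collects the derivative of the weight $\ell^j$ and the terms of $[\nabla^j,u\cdot\nabla]$ in which exactly one derivative falls on $u$.

We differentiate \eqref{pert} and \eqref{gen} $j$ times, $j\le k$, and use Lemmas \ref{geo} and \ref{stress}. In every product, at most one factor coming from $(q,w,\tau)$ has order greater than $k-3$, so that \eqref{sob} applies to the other differentiated factors. We obtain
\begin{align}
D_tq_j={}&\mathcal K_jq_j-\ell^j\dv\nabla^jw+O(\omega)\Big(\sum_{i\le j}|w_i|+\sum_{i<j}|q_i|\Big)+O(f),\label{dq}\\
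D_tw_j={}&\mathcal K_jw_j-\big(\nabla\bar u+D_t\log(\omega\ell)\big)w_j-\omega m^2\ell^{j+1}\nabla\nabla^jq\notag\\
&+O(\omega)\sum_{i\le j}\big(|w_i|+m^2|q_i|\big)+O(f)+\mathcal F_j,\label{dw}
\end{align}
and, for $j\ge1$,
\begin{align}
D_t\tau_j={}&\mathcal K_j\tau_j+(D_t\log\Pi-\beta)\tau_j+Q(\tau_j,\nabla u)\notag\\
&+O(\omega)\Big(\sum_{1\le i<j}|\tau_i|+\epsilon\sum_{i\le j}|w_i|\Big)+O(\sqrt{VG})\,(1+|w_{j+1}|).\label{dtau}
\end{align}
The last term comes from $Q(\tau,\nabla^{j+1}u)+Q_0(\nabla^{j+1}u)$, because $\Pi G\omega=\sqrt{VG}$.

By \eqref{g3}, the quantities
\begin{equation}\label{cancel}
\mathcal K_j,\qquad \nabla\bar u+D_t\log(\omega\ell),\qquad D_t\log m,\qquad \dv u-3D_t\log\ell
\end{equation}
are all $O(\omega)$: the rate $H$ cancels in each of them. For the third one we used $D_t\log c=-\frac13\dv u$. Since $\Pi=\bar\rho^{-11/12}(\omega\ell)^{-1}$, we have $D_t\log\Pi=\frac{15}4H+O(\omega)$. So $H$ enters \eqref{dtau} only through $(\mathfrak b+\frac{15}4)H\tau_j$, which has a good sign.

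For $j<k$, the terms with $j+1$ derivatives of $q$ or $w$ in \eqref{dq} and \eqref{dw} are $O(\omega\sqrt{\mathsf e})$. For $j=k$ they combine into a divergence. Hence
\begin{equation}\label{point}
D_t\mathsf e+2m^2\ell^{2k}\dv(\nabla^kq\cdot\nabla^kw)\le C\omega\mathsf e+\mathcal R,
\end{equation}
where
\[
\mathcal R=2\sum_{j\le k}w_j\cdot\mathcal F_j+C\sqrt{\mathsf e}\,\Big(f+\sqrt{VG}\,\big(1+\sqrt{\mathsf e}+|w_{k+1}|\big)\Big).
\]

\emph{Step 2: damping in the core.}
In $\cC$, by \eqref{core},
\[
(D_t\log\ell)I-(\nabla u)^T=-\dot\sigma\big(I+\nabla U+O(\epsilon)\big),\qquad |\nabla c|=\dot\sigma\big(|\nabla S|+O(\epsilon)\big).
\]
Take $j=k$. Among the terms written with a factor $O(\omega)$ in \eqref{dq}--\eqref{dtau}, only the following contain a derivative of order $k$ without a factor $\epsilon$: the terms
\[
\nabla^kw\cdot\nabla\log\bar\rho\qquad\text{and}\qquad \tfrac23c^2\nabla^kq\,\nabla\log\bar\rho,
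\]
whose coefficients do not depend on $k$, and the $k$ terms of $[\nabla^k,c^2]\nabla q$ with exactly one derivative on $c^2$. By the Cauchy--Schwarz inequality, the latter contribute to $D_t\mathsf e$ at most
\[
4k|\nabla c|\,m|q_k||w_k|\le2k|\nabla c|\,\mathsf e_{\rm top}.
\]
By \eqref{rep}, the operator $\mathcal K_k$ contributes at most $-2k\dot\sigma(|\nabla S|+\eta-C\epsilon)\mathsf e_{\rm top}$. The remaining explicit coefficients are bounded above by $C_0\dot\sigma$. The equations with $j<k$ contribute $C\dot\sigma\sqrt{\mathsf e\,\mathsf e_{\rm low}}$. Therefore, in $\cC$, the term $C\omega\mathsf e$ of \eqref{point} may be replaced by
\begin{equation}\label{better}
\dot\sigma\Big((C_0-2k\eta)\mathsf e_{\rm top}+C\sqrt{\mathsf e\,\mathsf e_{\rm low}}+C\epsilon\mathsf e\Big).
\end{equation}

\emph{Step 3: integration.}
We have
\[
\frac{dE}{dt}=\int\Big(D_t\mathsf e+(\dv u-3D_t\log\ell-MD_t\phi)\mathsf e\Big)d\mu_M .
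\]
After an integration by parts, the divergence in \eqref{point} contributes at most
\[
\int c\,\big(M|\nabla\phi|+|\nabla\log(m^2\ell^{2k-3})|\big)\,\mathsf e_{\rm top}\,d\mu_M .
\]
Here $c|\nabla\log(m^2\ell^{2k-3})|$ is $O(\omega)$ everywhere. In $\cC$ it equals $2|\nabla c|$, which does not depend on $k$. By Lemma \ref{escape}, \eqref{cancel} and \eqref{better}, with a larger $C_0$,
\begin{align*}
\frac{dE}{dt}\le{}&\int_{\R^3\setminus\cC}(C-c_1M+CM\epsilon)\,\omega\mathsf e\,d\mu_M\\
&+\dot\sigma\int_{\cC}\Big((C_0-2k\eta)\mathsf e_{\rm top}+C\sqrt{\mathsf e\,\mathsf e_{\rm low}}+CM\epsilon\mathsf e\Big)d\mu_M+\int\mathcal R\,d\mu_M .
\end{align*}
We take $k$ with $2k\eta\ge C_0+3$, then $M$ with $c_1M\ge2C$, and then $\epsilon$ small. From now on constants may depend on $M$. The first integral is nonpositive, and the second integrand is at most $-\mathsf e_{\rm top}+C\mathsf e_{\rm low}$.

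In $\cC$, the tensors $q_j,w_j,\tau_j$ are comparable to the $z$-derivatives of $q$, $W$ and $\Pi(t,0)\tau$. We apply to these functions the interpolation inequality
\[
\|\cdot\|_{H^{k-1}(B)}\le\epsilon'\|\nabla^k\cdot\|_{L^2(B)}+C_{\epsilon'}\|\cdot\|_{L^2(B)}
\]
with $\epsilon'$ small. By Lemma \ref{stress} and \eqref{g4}, $\dot\sigma\Pi^2|\tau|^2\lesssim VG/\omega\lesssim J$ in $\cC$. Thus
\begin{equation}\label{almost}
\frac{dE}{dt}\le C\dot\sigma\|Z\|_{L^2(B)}^2+CJ+\int\mathcal R\,d\mu_M .
\end{equation}

\emph{Step 4: the viscous and elastic forces.}
We have $\nabla^2\bar u=\cO(\omega/\ell)$ and $V/(\omega\Pi)=\sqrt{VG}$. So Leibniz' rule gives
\begin{equation}\label{force}
\Big|\mathcal F_j-\frac{\ell^{j-1}}{\omega\rho}\mathcal A\nabla^jw\Big|\lesssim V(1+\sqrt{\mathsf e})+\sqrt{VG\mathsf e},\qquad j\le k-1 .
\end{equation}
In the integral of $w_k\cdot\mathcal F_k$ we move one derivative away from $\mathcal F$ and use \eqref{force} with $j=k-1$. Each derivative falling on a weight or on $\rho^{-1}$ gives a factor $O(1/\ell)$. The leading term is
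\[
-2\int\frac{\ell^{2k-2}}{\omega^2\rho}\,\Delta\nabla^{k-1}w\cdot\mathcal A\nabla^{k-1}w\,d\mu_M .
\]
Two more integrations by parts replace the scalar product by $\nu|\nabla^{k+1}w|^2+\nu'|\nabla^k\dv w|^2$, with an error bounded by $C\int V|w_k||w_{k+1}|\,d\mu_M$. For $j<k$ we use \eqref{force} directly. Young's inequality then gives, for some $c_3>0$,
\[
\int\mathcal R\,d\mu_M\le-c_3\int V|w_{k+1}|^2d\mu_M+C\int\Big(V+(V+G)\mathsf e+f\sqrt{\mathsf e}\Big)d\mu_M\le CJ,
\]
where we used \eqref{g4} and $E\le1$. Together with \eqref{almost}, this proves \eqref{en}.
\end{proof}

\subsection{The linearized equations in the core}

In $\cC$ we have
\[
D_t=\dot\sigma\big(\partial_\sigma+(z+U+W)\cdot\nabla_z\big),\qquad \frac d{dt}\log(\dot\sigma d)=(r-1)\dot\sigma-H .
\]
So $H$ disappears from \eqref{pert}, which becomes
\begin{equation}\label{Z}
\partial_\sigma Z=\mathcal LZ+\mathcal N+\mathcal G\qquad\text{in }B.
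\end{equation}
Here $\mathcal G=(0,\mathcal F/(\dot\sigma^2d))$, and
\begin{align*}
\mathcal LZ&=-\begin{pmatrix}(z+U)\cdot\nabla q+\dv W+3W\cdot\nabla\log S\\ (z+U)\cdot\nabla W+(r-1)W+W\cdot\nabla U+\nabla(S^2q)\end{pmatrix},\\
\mathcal N&=-\begin{pmatrix}W\cdot\nabla q\\ W\cdot\nabla W+\frac32\nabla\big(S^2(e^{2q/3}-1-\frac23q)\big)\end{pmatrix}.
\end{align*}
Let $X=H^{k-2}(B)$, which is an algebra. Under the hypothesis of Proposition \ref{energy}, the bound $\|Z\|_{H^k(B)}\lesssim E^{1/2}$ and \eqref{force} give
\begin{equation}\label{source}
\|\mathcal N\|_X\lesssim E^{1/2}\|Z\|_X,\qquad \dot\sigma\|\mathcal G\|_X\lesssim J .
\end{equation}
The operator $\mathcal L$ does not depend on $h$.

\begin{lemma}\label{dich}
For large $k$, the equation $\partial_\sigma Z=\mathcal LZ$ in $B$, with no boundary condition, defines a strongly continuous semigroup $\mathcal T(\sigma)$ on $X$. There are $\alpha\in(0,\alpha_0)$, $\alpha'>0$ and a projection $\mathcal P$ of finite rank, commuting with the semigroup, such that for $\sigma\ge0$
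\begin{equation}\label{dicho}
\|\mathcal T(\sigma)(1-\mathcal P)\|\lesssim e^{-(\alpha+\alpha')\sigma},\qquad \|\mathcal T(-\sigma)\mathcal P\|\lesssim e^{(\alpha-\alpha')\sigma}.
\end{equation}
Here $\mathcal T(-\sigma)$ is the inverse of $\mathcal T(\sigma)$ on the range of $\mathcal P$.
\end{lemma}

\begin{proof}
The system is symmetric hyperbolic for the energy density $S^2q^2+|W|^2$. On $\partial B$ we have $(z+U)\cdot z/|z|\ge S$, so the energy flux is outgoing. This gives uniqueness in $B$ and
\[
\|Z(\sigma)\|_{L^2}\le Ce^{C\sigma}\|Z(0)\|_{L^2}.
\]
For existence, extend the data to $H^{k-2}(\R^3)$, multiply $\mathcal L$ by a cut-off function equal to one near $\bar B$, solve in $\R^3$ and restrict to $B$. Uniqueness yields the semigroup property and Duhamel's formula.

Let $A_{k}=\int_B(S^2|\nabla^{k-2}q|^2+|\nabla^{k-2}W|^2)\,dz$. Its flux through $\partial B$ is again outgoing. The computation of Step 2 above and interpolation give, for large $k$,
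\[
\frac{dA_k}{d\sigma}\le\big(C_0-2(k-2)\eta\big)A_k+CA_k^{1/2}\|Z\|_{H^{k-3}}\le-2A_k+C\|Z\|_{L^2}^2 .
\]
Hence $\|\mathcal T(\sigma)Z\|_X\le Ce^{-\sigma}\|Z\|_X+Ce^{C\sigma}\|Z\|_{L^2}$, first for smooth data and then by density. By Lemma \ref{hen}, the spectrum of $\mathcal T(1)$ outside the disc of radius $e^{-1/2}$ consists of finitely many eigenvalues of finite multiplicity. Since $\alpha_0<\frac12$, we can choose $\alpha\in(0,\alpha_0)$ so that the circle of radius $e^{-\alpha}$ does not meet the spectrum. The Riesz projection $\mathcal P$ for the spectrum outside this circle is real and commutes with the semigroup. The spectral radius formula gives \eqref{dicho}.
\end{proof}

We now fix $k$ so that Proposition \ref{energy} and Lemma \ref{dich} both hold. The restrictions to $B$ of functions in $C_c^\infty(B_{3R})$ are dense in $X$. So we can fix a finite-dimensional space $\mathcal V\subset C_c^\infty(B_{3R};\R^4)$ such that $p\mapsto\mathcal P(p|_B)$ is an isomorphism from $\mathcal V$ onto the range of $\mathcal P$.

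\subsection{Completing the proof of Theorem \ref{th1}}

Let $\epsilon_h=h^{\delta/4}$. For $p=(p_1,p_2)\in\mathcal V$ with $\|p\|\le\epsilon_h^{3/2}$, consider the solution with initial stress $\tau^*$ and
\begin{equation}\label{data}
\rho_0=\bar\rho(0,x)\,e^{p_1(x/d(0))},\qquad u_0=\bar u(0,x)+\zeta(0)^{1-r}p_2\big(x/d(0)\big).
\end{equation}
Then $Z(0)=p|_B$. At $t=0$ we have $\bar\rho\approx1$ and $\omega\gtrsim1/h$. So for $j\ge1$,
\[
|\tau_j|\lesssim h\,\ell^{j-1}|\nabla^j\tau^*|\lesssim\frac h{1+|x|}.
\]
It follows that $E(0)\lesssim\epsilon_h^3+h^2|\log h|\lesssim\epsilon_h^2$. Put
\[
A(\sigma)=\sup_{0\le\sigma'\le\sigma}e^{\alpha\sigma'}\|Z(\sigma')\|_X .
\]
Let $\sigma_p\in(0,\infty]$ be the supremum of the values of $\sigma$ up to which the solution exists and $A<3\epsilon_h$. For small $h$, \eqref{en}, \eqref{g5} and a continuity argument give
\begin{equation}\label{Ebound}
E\le C\epsilon_h^2<E_0\qquad\text{for }\sigma<\sigma_p .
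\end{equation}
Suppose that $\sigma_p<\infty$. Then \eqref{sob} and Lemma \ref{stress} bound $(\log\rho,\tau,\nabla u)$ in $W^{1,\infty}$ for $\sigma<\sigma_p$. By Proposition \ref{local} the solution extends beyond $\sigma_p$, and therefore $A(\sigma_p)=3\epsilon_h$. In either case \eqref{source} and \eqref{g5} give
\begin{equation}\label{quad}
\sup_{\sigma<\sigma_p}e^{\alpha\sigma}\|\mathcal N\|_X+\int_0^{\sigma_p}e^{\alpha\sigma}\|\mathcal G\|_X\,d\sigma\lesssim\epsilon_h^2 .
\end{equation}

Let $\chi_2:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\mathcal H_p(\sigma)=\chi_2\big(A(\sigma)/\epsilon_h\big)(\mathcal N+\mathcal G)(\sigma)\quad\text{for }\sigma<\sigma_p,\qquad \mathcal H_p(\sigma)=0\quad\text{for }\sigma\ge\sigma_p .
\]
Define $\Phi(p)\in\mathcal V$ by
\[
\mathcal P(\Phi(p)|_B)=-\int_0^\infty\mathcal T(-\sigma)\mathcal P\mathcal H_p(\sigma)\,d\sigma .
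\]
By \eqref{dicho} and \eqref{quad}, $\|\Phi(p)\|\le C\epsilon_h^2\le\epsilon_h^{3/2}$.

For fixed $\sigma$, the map $p\mapsto\mathcal H_p(\sigma)$ is continuous. If $\sigma<\sigma_p$, this follows from Proposition \ref{local}. If $\sigma\ge\sigma_p$, then $A$ exceeds $2\epsilon_h$ at an earlier time. The same holds for all $p'$ near $p$, so that $\mathcal H_{p'}(\sigma)=0$. The bounds \eqref{source} provide an integrable majorant independent of $p$. Hence $\Phi$ is continuous, and by Brouwer's theorem it has a fixed point $p$.

For this $p$, and as long as $A(\sigma)\le\epsilon_h$, Duhamel's formula for \eqref{Z} gives
\begin{align*}
\mathcal PZ(\sigma)&=-\int_\sigma^\infty\mathcal T(\sigma-\sigma')\mathcal P\mathcal H_p(\sigma')\,d\sigma',\\
(1-\mathcal P)Z(\sigma)&=\mathcal T(\sigma)(1-\mathcal P)Z(0)+\int_0^\sigma\mathcal T(\sigma-\sigma')(1-\mathcal P)\mathcal H_p(\sigma')\,d\sigma' .
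\end{align*}
By \eqref{dicho} and \eqref{quad}, $A(\sigma)\le C\epsilon_h^{3/2}\le\epsilon_h/2$. Thus $A$ never reaches $\epsilon_h$, and $\sigma_p=\infty$. The solution exists on $[0,T_*)$, it satisfies \eqref{Ebound}, and
\begin{equation}\label{conv}
\|Z(\sigma)\|_X\le\epsilon_he^{-\alpha\sigma}.
\end{equation}
In particular $\rho(t,0)=\lambda^{-3}\zeta^{3-3r}S(0)^3e^{q(t,0)}\to\infty$ as $t\to T_*$. Since $T_*<h^{2+\delta}$, this proves (iii).

It remains to examine the data \eqref{data}. At $t=0$ we have $x=\xi$ and
\[
\bar\rho=\tilde\rho(0,x/h)+\chi_1(x/L)(\rho^*-1),\qquad \bar u=-(1-\chi)\frac xT+\tilde u(0,x/h)+\chi_1(x/L)u^* .
\]
The correction in \eqref{data} is small and supported in $B_h$. This gives (ii), with $C_*$ determined by Lemma \ref{trunc}. The differences $\rho_0-\rho^*$ and $u_0-u^*$ are supported in $\bar B_{2L}$, and
\[
|\nabla^j(\rho_0-\rho^*)|\lesssim h^{-j},\qquad |\nabla^j(u_0-u^*)|\lesssim\frac LTh^{-j}=h^{-1-2\delta-j}.
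\]
Interpolating between integer orders, we obtain
\[
\|\rho_0-\rho^*\|_{H^s}+\|u_0-u^*\|_{H^{s-1}}\lesssim L^{3/2}h^{-s-2\delta}=h^{\frac32-s-\frac72\delta}.
\]
The exponent is positive by the choice of $\delta$. So (i) holds for small $h$, and Theorem \ref{th1} is proved. \qed

\section{The proof of Theorem \ref{th2}}\label{S5}

We keep the solution of Section \ref{S4}. The parameter $h$ is now fixed, and constants may depend on it. As $t\to T_*$ we have $\theta-\tilde t\sim(T_*-t)/(h\kappa^2)$. Hence, for some $d_*>0$,
\begin{equation}\label{asym}
d(t)\sim d_*(T_*-t)^{1/r},\qquad \dot\sigma\sim\frac1{r(T_*-t)} .
\end{equation}
Since $\kappa\le\Lambda\le1$, we have $Y\approx\ell\approx|x|+(T_*-t)^{1/r}$. By \eqref{Ebound} and \eqref{sob}, $\rho\approx\bar\rho$. Assertion (i) now follows from \eqref{g2} and Lemma \ref{stress}.

In the core, \eqref{core} gives
\[
\frac1{\dot\sigma d}\,(u,\rho^{1/3})(t,d(t)z)=\Big(U+W+\frac H{\dot\sigma}z,\ Se^{q/3}\Big).
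\]
The rate $H$ is bounded, and $(q,W)\to0$ uniformly in $B$ by \eqref{conv}. With \eqref{asym}, this proves (ii).

For (iii), put $\mathsf C=\mu_2I+2b\tau$ and $\mathsf L=\Omega(u)+bD(u)$. The third equation of \eqref{sys} gives
\[
D_t\mathsf C=\mathsf L\mathsf C+\mathsf C\mathsf L^T-\beta\mathsf C+\beta\mu_2I .
\]
By Duhamel's formula along particle paths, $\mathsf C$ stays positive definite. If $b<0$, then
\[
D_t\log\det\mathsf C\ge2b\dv u-3\beta=2|b|\,D_t\log\rho-3\beta,
\]
so that $\det\mathsf C\gtrsim\rho^{2|b|}$. If $b=0$, then
\[
D_t(\tr\tau+\mu_2\log\rho)=-\beta\tr\tau .
\]
By Lemma \ref{stress}, \eqref{g4} and \eqref{g5}, $\|\tau\|_{L^\infty}$ is integrable on $[0,T_*)$. So $\tr\tau=-\mu_2\log\rho+O(1)$. In both cases $\rho(t,0)\to\infty$ implies $|\tau(t,0)|\to\infty$. This completes the proof of Theorem \ref{th2}. \qed

\end{document}
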